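\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\newtheorem*{quesintro}{Question}
\theoremstyle{definition}
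\newtheorem{noth}[thm]{}

\begin{document}

\begin{center}
{\bf\Large Vertices of Simple Modules, Ranks of Defect Groups,\\[0.5em]
and a Theorem of Erdmann}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that, for every finite group and every odd prime $p$, the rank of a
vertex of a simple module in characteristic $p$ bounds the rank of the defect
groups of its block. For the symmetric groups and their relatives it bounds
even the order of the defect groups.

\noindent
{\bf MR Subject Classification:} 20C20, 20C30, 20C33
\end{abstract}

\section{Introduction and Results}

\begin{noth}
Let $F$ be an algebraically closed field of characteristic $p>0$, let $G$ be a
finite group, and let $M$ be a simple $FG$-module. A vertex $Q$ of $M$ lies in a
defect group $P$ of the block containing $M$, and a basic problem is to decide
how much larger than $Q$ the group $P$ can be. There are two classical results.
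Erdmann \cite{Erd} showed that if $Q$ is cyclic then $P=Q$. Kn\"orr \cite{Kn}
showed that $P$ can always be chosen such that $C_P(Q)\leq Q$.

Puig asked whether, for odd $p$, the order of $P$ is bounded in terms of the
order of $Q$; see \cite{Zh}. Danz and K\"ulshammer \cite{DK} obtained such a
bound for the symmetric groups. Danz and M\"uller \cite{DM} did so for the
alternating groups, the double covers and the classical Weyl groups, and
deduced Feit's finiteness conjecture on sources of simple modules for these
families.

Erdmann's hypothesis is of a different nature, since it does not restrict the
order of $Q$. Define the \emph{rank} $\rk(R)$ of a $p$-group $R$ to be the least
integer $r$ such that every subgroup of $R$ is generated by $r$ elements. Then a
vertex of rank one forces a defect group of rank one, and one is led to the
following rank version of Puig's question.

\begin{quesintro}
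For fixed $p$, is $\rk(P)$ bounded in terms of $\rk(Q)$?
\end{quesintro}

Our main result is an affirmative answer for all finite groups and all odd
primes.

\begin{main}
There is an absolute constant $c$ with the following property. If $p$ is odd,
$G$ is a finite group, and $M$ is a simple $FG$-module with vertex $Q$ in a block
with defect group $P$, then
$$\rk(P)\leq p^{\,c\cdot\rk(Q)}.$$
\end{main}

We know of no earlier bound of this kind beyond rank one, even for metacyclic
vertices. The bound cannot be linear in $\rk(Q)$: the affine group
$\mathrm{AGL}_r(p)$ has a single block, of defect rank at least
$\lfloor (r+1)^2/4\rfloor$, while the inflated Steinberg module has vertex
$C_p^r$.

For the symmetric groups and their double covers we prove more. If $p$ is odd
and the block has weight $w$, then $Q$ has an \emph{elementary abelian} subgroup
of order at least $pw$; see Theorem \ref{thm:sym}. The bound in \cite{DK,DM} is
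$|Q|\geq pw$. It follows that, for odd $p$, the groups considered in \cite{DM}
give rise to only finitely many vertices and sources of simple modules with
vertex of a given \emph{rank}; see Corollary \ref{cor:feit}.

The proof of the main theorem uses the classification of the finite simple
groups. It does not cover $p=2$, and for general groups it makes no assertion
about the order of $P$.
\end{noth}

\begin{noth}
The bounds in \cite{DK,DM} for the symmetric and alternating groups and their
covers rest on Kn\"orr's Theorem, and hold for all self-centralizing Brauer
pairs. No such argument can answer the above question. Indeed, a regular abelian
subgroup of $\Sym_{p^d}$ is its own centralizer and may have rank two, whereas
a Sylow $p$-subgroup of $\Sym_{p^d}$ has rank at least $p^{d-1}$.

We therefore work with subgroups of $Q$. Starting from the trivial group, we
construct a subgroup $U$ of restricted exponent such that $\res_U(M)$ has a
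direct summand with vertex $U$. The associated multiplicity module, in the sense
of Puig, has two competing properties. As in Kn\"orr's work, the centre of $FG$
acts on it by scalars. On the other hand, if $U$ is maximal then Chouinard's
Theorem \cite{Ch} makes it projective over a large section of $C_G(U)$. Trace
computations show that both properties can hold only if the relevant block of
$C_G(U)$ is very small.

The hard case is that of the classical groups in non-defining characteristic.
Here even a cyclic group $U$ may have a small centralizer, by generating a large
extension field. We use determinants to stop the construction when the degree of
this field is about the square root of the dimension moved by $P$.

The reduction to quasi-simple groups follows a standard pattern; for Puig's
question such a reduction is due to Zhang \cite{Zh}. Our result on abelian
vertices for symmetric groups should be compared with Lim's work \cite{Lim} on
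Specht modules with abelian vertices.
\end{noth}

\begin{noth}
Section \ref{sec:mult} provides the tools on multiplicity modules and class sums.
In Section \ref{sec:red} we state the result for quasi-simple groups, and derive
the main theorem from it. Section \ref{sec:sym} treats the symmetric groups and
their double covers, and Sections \ref{sec:gl}--\ref{sec:jordan} treat the
classical groups.

From now on $p$ is odd, groups are finite unless they are algebraic groups
(printed in bold), and modules are finitely generated. We fix a sufficiently
large complete discrete valuation ring $\cO$ of characteristic zero with residue
field $F$; congruences in $\cO$ are modulo its maximal ideal. The sum of the
elements of a subset $\cK$ of a group is denoted by $\cK^+$. For a $p$-subgroup
$U\leq G$ we have the Brauer homomorphism $\Br_U$, which maps a class sum $\cK^+$
to $(\cK\cap C_G(U))^+$. General references are \cite{Lin,Thev} for block theory,
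and \cite{CE} for finite reductive groups.
\end{noth}

\section{Multiplicity Modules and Class Sums}\label{sec:mult}

\begin{noth}\label{noth:basic}
{\sl Ranks, vertices and defect groups.}\; We use the following standard facts.

(a) The rank does not increase on passing to subgroups or quotients, and it is
subadditive in extensions. By a theorem of Thompson \cite[III.12.3]{Hup}, if all
normal elementary abelian subgroups of a $p$-group $R$ have rank at most $k$,
then $\rk(R)\leq k(k+1)/2$.

(b) Let $M$ be a simple $FG$-module with vertex $Q$ in a block with defect group
$P$. Then $O_p(G)\leq Q$. Let $N\trianglelefteq G$, and let $T$ be a simple
summand of $\res_N(M)$. Then, up to $G$-conjugacy, $Q$ contains a vertex of $T$,
and $P\cap N$ is a defect group of the block of $T$. If $p\nmid|G:N|$ then $M$
and $T$ have a common vertex.

(c) The vertex of an outer tensor product is the direct product of the vertices.
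Under inflation along a central extension, vertices and defect groups are
replaced by the Sylow $p$-subgroups of their preimages.

(d) Let $e$ and $b$ be block idempotents of $FG$ and $FC_G(U)$, respectively,
with $\Br_U(e)b\neq0$. Then $e$ has a defect group $P\geq U$ such that $C_P(U)$
is a defect group of $b$. In particular, $Z(P)$ lies in a defect group of $b$.
\end{noth}

\begin{noth}\label{noth:mult}
{\sl Multiplicity modules.}\;
Let $M$ be a simple $FG$-module with vertex $Q$. We call a $p$-subgroup $U\leq G$
\emph{local for $M$} if $\res_U(M)$ has an indecomposable direct summand $X$ with
vertex $U$. The trivial subgroup is local. By Mackey's formula, every local
subgroup is conjugate to a subgroup of $Q$.

Given $U$ and $X$, let $W$ be the quotient of $\Hom_{FU}(X,M)$ by the subspace of
maps that are not split injective. Then $W\neq0$, and composition defines an
algebra homomorphism
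$$\pi:\End_{FU}(M)\longrightarrow\End_F(W).$$
In particular $W$ is an $FC_G(U)$-module, which we call a \emph{multiplicity
module} at $U$; compare \cite{Thev}. The group $Z(U)$ acts trivially on $W$,
since $u-1$ is a nilpotent endomorphism of $X$ for $u\in Z(U)$. Since $X$ has
vertex $U$, the map $\pi$ vanishes on $\Tr_R^U(\End_{FR}(M))$ for all $R<U$.
\end{noth}

\begin{lemma}\label{lemma:mult}
Keep the notation of \ref{noth:mult}.

{\rm (a)} For $z\in Z(FG)$, the element $\Br_U(z)$ acts on $W$ by the scalar by
which $z$ acts on $M$.

{\rm (b)} Let $K\leq C_G(U)$. If $W$ is not projective over $K/(K\cap U)$, then
this group has an elementary abelian $p$-subgroup $E/(K\cap U)\neq1$ such that
$UE$ is local for $M$.
\end{lemma}

\begin{proof}
Part (a) holds since $z-\Br_U(z)$ is a sum of relative traces from proper
subgroups of $U$.

For (b), let $\overline E=E/(K\cap U)$ be a minimal $p$-subgroup over which $W$
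is not projective. It is elementary abelian by Chouinard's Theorem \cite{Ch}. By
minimality, a non-projective indecomposable summand of $\res_{\overline E}(W)$
has vertex $\overline E$. Hence $\mathrm{id}_W$ is not a sum of relative traces
from proper subgroups of $\overline E$.

Assume that $UE$ is not local. By Higman's criterion,
$\mathrm{id}_M=\sum_R\Tr_R^{UE}(a_R)$, where $R$ runs over the maximal subgroups
of $UE$ and $a_R\in\End_{FR}(M)$. If $U\not\leq R$ then
$\Tr_R^{UE}(a_R)=\Tr_{R\cap U}^U(a_R)$ lies in the kernel of $\pi$. If $U\leq R$
then $R=U(R\cap E)$, and $\pi$ maps this term to a relative trace from a proper
subgroup of $\overline E$. Applying $\pi$ thus gives a contradiction.
\end{proof}

\begin{noth}\label{noth:thin}
{\sl Thin modules.}\;
Let $S$ be a simple $FG$-module with Brauer character $\varphi$, let $\Pi$ be its
projective cover, and let $\Phi$ be the ordinary character of the lift of $\Pi$
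to $\cO G$. We call $S$ \emph{thin} if $\Phi(1)/|G|$ is a unit in $\cO$.

Simple projective modules are thin, and so are outer tensor products of thin
modules. Thinness is unaffected by factoring out a central $p$-subgroup $Z$,
since this divides the values of $\Phi$ on $p$-regular elements by $|Z|$.

If $N\trianglelefteq G$ has abelian quotient, then $S$ is thin if and only if the
simple summands of $\res_N(S)$ are. To see this we may suppose that $|G:N|$ is a
prime. If it is $p$, then the ratio of the dimensions of the projective covers
is $p$, by Green's Indecomposability Theorem. Otherwise this ratio is $1$ or
$|G:N|$.
\end{noth}

\begin{lemma}\label{lemma:trace}
Keep the notation of \ref{noth:thin}.

{\rm (a)} For $z\in Z(\cO G)$ we have $\Phi(z)/|G|\in\cO$. If $z$ acts on $\Pi$
as the residue of a scalar $\gamma\in\cO$, then
$\Phi(z)/|G|\equiv\gamma\,\Phi(1)/|G|$.

{\rm (b)} Let $\tau$ be an automorphism of $G$ whose square is inner. Suppose
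that the following act on $\Pi$ as scalars: all $\tau$-invariant elements of
$Z(FG)$ supported on $p$-regular elements, and the sum $y$ of all elements of
order $p$. Then the block of $S$ has defect zero.
\end{lemma}

\begin{proof}
(a) Let $\cO Gi$ be the lift of $\Pi$, where $i$ is an idempotent. The
coefficient of $1$ in $zi$ is
$$\frac1{|G|}\sum_\chi\chi(1)\chi(zi)=\frac1{|G|}\sum_\chi\chi(i)\chi(z)
=\frac{\Phi(z)}{|G|},$$
where $\chi$ runs over the irreducible characters. Under the hypothesis we have
$zi\equiv\gamma i$.

(b) Let $z=\sum_g(\varphi+\varphi^\tau)(g^{-1})g$, summed over the $p$-regular
elements. Then $\Phi(z)/|G|\in\{1,2\}$, so that $S$ is thin by (a). As
$\Phi(y)=0$, Part (a) now shows that $y$ acts as zero.

Let $P$ be a defect group, and let $\vartheta$ be a canonical character of the
block. Thus $\vartheta$ is an irreducible character of $PC_G(P)$, inflated from a
character of defect zero of $PC_G(P)/P$, and $y$ acts on $S$ as the residue of
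$\sum_g\vartheta(g)/\vartheta(1)$, where $g$ runs over the elements of order $p$
in $C_G(P)$. Since $\vartheta$ vanishes on the $p$-elements outside $P$, this sum
is the number of elements of order $p$ in $Z(P)$. If $P\neq1$ then this number is
congruent to $-1$. Hence $P=1$.
\end{proof}

\section{Reducing to Quasi-Simple Groups}\label{sec:red}

Given $r\geq1$, we call a quantity \emph{$r$-bounded} if it is at most $p^{cr}$
for an absolute constant $c$. A fixed polynomial in $r$ and in $r$-bounded
quantities is $r$-bounded, and so is an $(r+1)$-bounded quantity.

\begin{thm}\label{thm:qs}
Let $G$ be quasi-simple, and let $M$ be a simple $FG$-module whose vertices have
rank at most $r$, in a block with defect group $P$. Then $\rk(P)$ is
$r$-bounded.
\end{thm}

\begin{proof}
We go through the classification. Finitely many groups may be ignored, in
particular the covers of the sporadic groups and of the simple groups with
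exceptional Schur multiplier.

(a) The alternating groups and their double covers are dealt with by
Theorem \ref{thm:sym} and \ref{noth:basic}(b).

(b) For a group of Lie type in characteristic $p$, every non-projective simple
module has the Sylow $p$-subgroups as vertices, by Dipper \cite{Dip1,Dip2}.

(c) Let $G$ be of Lie type in characteristic different from $p$. We inflate $M$
to the simply connected group. Its centre has cyclic Sylow $p$-subgroups, so
this increases the rank of the vertex by at most one. If the algebraic group has
rank at most $8$, then $G$ has a faithful representation of absolutely bounded
degree in characteristic different from $p$. Hence $\rk(P)$ is absolutely
bounded, by \ref{noth:basic}(a). The remaining groups are classical, and are
dealt with in Proposition \ref{prop:classical}.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite group, and let $M$ be a simple $FG$-module with vertex $Q$ in
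a block with defect group $P$. Then $\rk(P)\leq p^{c\cdot\rk(Q)}$, for an
absolute constant $c$.
\end{thm}

\begin{proof}
If $Q=1$ then $P=1$, so let $r:=\rk(Q)\geq1$. By the Fong--Reynolds and
K\"ulshammer--Puig reductions \cite{KP}, every block is basic Morita equivalent
to a block with the following two properties; see \cite[Sect.~2]{AE}. It covers
only one block of each normal subgroup $N$, and if that block is nilpotent then
$N\leq Z(G)O_p(G)$. Basic Morita equivalences preserve the isomorphism types of
defect groups and vertices, so we may assume these properties.

Let $L_1,\ldots,L_t$ be the components of $G$, and let $E$ be their product.
Then the generalized Fitting subgroup is $F^*(G)=Z(G)O_p(G)E$. Let
$T_1\otimes\cdots\otimes T_t$ be a simple summand of $\res_E(M)$, let $Q_i$ be a
vertex of the $FL_i$-module $T_i$, and let $P_i$ be a defect group of its block.

If $P_i$ were central in $L_i$, then the covered block of the normal closure of
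$L_i$ would have a central defect group, and would be nilpotent. Thus $P_i$ is
not central, and by Kn\"orr's Theorem neither is $Q_i$. The group
$Q_1\cdots Q_t$ is conjugate to a subgroup of $Q$, and its image in $E/Z(E)$ is
a direct product of $t$ non-trivial groups. Hence $t\leq r$ and
$\rk(Q_i)\leq r$. By Theorem \ref{thm:qs}, the group $P\cap F^*(G)$, which is
conjugate to $O_p(G)P_1\cdots P_t$, has $r$-bounded rank.

Let $A$ be a normal elementary abelian subgroup of $P$. We have
$[A,O_p(G)]\leq A\cap O_p(G)$, which has order at most $p^r$, and $O_p(G)$ is
generated by $r$ elements. So $A_1:=C_A(O_p(G))$ has index at most $p^{r^2}$ in
$A$. The kernel $A_2$ of the permutation action of $A_1$ on the components has
index at most $p^t$ in $A_1$. The Sylow $p$-subgroups of the outer automorphism
group of a non-abelian simple group have rank at most $3$. So the subgroup $A_3$
of $A_2$ inducing inner automorphisms on $E$ has index at most $p^{3t}$.
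Finally,
$$A_3\leq E\,C_G(F^*(G))\leq F^*(G).$$
Therefore $\rk(A)$ is $r$-bounded, and \ref{noth:basic}(a) completes the proof.
\end{proof}

\section{The Symmetric Groups and Their Double Covers}\label{sec:sym}

Let $G$ be $\Sym_n$ or one of its double covers. We identify $p$-subgroups of $G$
with their images in $\Sym_n$, and write $\wt(g)$ for the number of points moved
by $g$. The defect groups of a block of weight $w$ are conjugate to the Sylow
$p$-subgroups of $\Sym_{pw}$; see \cite{JK,Cab}. The centre of such a group moves
all $pw$ points.

\begin{thm}\label{thm:sym}
Let $M$ be a simple $FG$-module with vertex $Q$ in a block of weight $w$. Then
$Q$ has an elementary abelian subgroup $U$ that moves $pw$ points, whose
non-trivial orbits are pairwise non-isomorphic, and which satisfies
$$pw\leq|U|.$$
\end{thm}

\begin{proof}
Let $U$ be maximal among the elementary abelian subgroups that are local for $M$.
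We may assume that $U\leq Q$. Let $W$ be a multiplicity module at $U$.

Let $\Delta_1,\ldots,\Delta_k$ be the non-trivial orbits of $U$, let $E_i$ be the
regular permutation group induced on $\Delta_i$, and let
$\widehat U:=E_1\times\cdots\times E_k$. Let $G_0\leq G$ be the preimage of the
symmetric group on the fixed points of $U$, and set
$K:=\widehat U\times G_0\leq C_G(U)$. Elementary abelian $p$-subgroups of $K/U$
have elementary abelian preimages. So $W$ is projective over $K/U$, by
Lemma \ref{lemma:mult}(b). Hence $W$ has a summand
$F[\widehat U/U]\otimes\Pi_0$, where $\Pi_0$ is an indecomposable projective
$FG_0$-module.

\medskip
(i) If two of the $U$-sets $\Delta_i$ are isomorphic, let $s$ be the least size
for which this happens. Otherwise let $s:=n$. Let $y_j$, $a_j$ and $b_j$ be the
sums of the elements $g$ with $g^p=1$ and $\wt(g)=j$ in $G$, $\widehat U$ and
$G_0$, respectively. An element of $C_G(U)\smallsetminus K$ moves at least $2s$
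points, so that
$$\Br_U(y_j)=\sum_{i=0}^ja_ib_{j-i}\quad\text{for }j\leq s.$$
By Lemma \ref{lemma:mult}(a) and induction on $j\leq s$, the elements $a_j$ and
$b_j$ act as scalars on $F[\widehat U/U]$ and $\Pi_0$, respectively. In
particular,
\begin{equation}\label{equ:coset}
|\{h\in gU\mid\wt(h)=\wt(g)\}|\equiv0\pmod p
\quad\text{for }g\in\widehat U\smallsetminus U\text{ with }\wt(g)\leq s.
\end{equation}

Assume that $\Delta_i$ and $\Delta_j$, where $i\neq j$, are isomorphic of size
$s$, and let $1\neq g\in E_i$. Then $g\notin U$. Let $1\neq u\in U$ with
$\wt(gu)=s$. Then $u$ acts non-trivially on $\Delta_i$, hence on $\Delta_j$, so
that $gu$ is trivial outside $\Delta_j$. This determines $u$, because its action
on $\Delta_i$ determines that on $\Delta_j$. The number in \eqref{equ:coset} is
thus $1$ or $2$, a contradiction. So the orbits $\Delta_i$ are pairwise
non-isomorphic, $s=n$, and $C_G(U)=K$.

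\medskip
(ii) If $G=\Sym_n$, let $\tau$ be the identity of $G_0$. Otherwise let $\tau$
multiply the preimages of odd permutations by the central involution. A
$p$-regular class of $G$ meets $K$ inside $G_0$. We may suppose that $U\neq1$,
since otherwise $M$ is projective and $w=0$. Then such an intersection, if
non-empty, is a single orbit under $\tau$ and the inner automorphisms of $G_0$.
So Lemmas \ref{lemma:mult}(a) and \ref{lemma:trace}(b) show that $\Pi_0$ lies in
a block of defect zero. By \ref{noth:basic}(d), the centre of a defect group of
the block of $M$ lies in $\widehat U$. Thus $U$ moves exactly $pw$ points.

\medskip
(iii) Let $\Delta_1$ be an orbit of largest size, and let $U_1$ be the kernel of
$U$ on $\Delta_1$. We claim that, for each $j>1$, some $u\in U_1$ acts
non-trivially on $\Delta_j$ and has $\wt(u)\leq2|\Delta_1|$.

This is clear if $U\cap E_j\neq1$. Otherwise let $1\neq g\in E_j$, and consider
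the set in \eqref{equ:coset}. Its elements other than $g$ act trivially on
$\Delta_j$. Those that act non-trivially on $\Delta_1$, if there are any, form a
coset of $U\cap E_1$, so their number is congruent to $0$ or $1$ modulo $p$.
Since $p\geq3$, the set contains an element $h$ that is trivial on both
$\Delta_1$ and $\Delta_j$. Then $u:=g^{-1}h$ is as claimed.

The elements so obtained generate a subgroup of $U_1$. Choose a basis of it
among them, of size $d$ say. The supports of these $d$ elements cover
$\Delta_2,\ldots,\Delta_k$, whence
$$pw\leq(1+2d)|\Delta_1|\leq p^d|\Delta_1|\leq|U_1|\cdot|E_1|=|U|.\qedhere$$
\end{proof}

\begin{cor}
In Theorem \ref{thm:sym}, if $Q$ is abelian then it is a direct product of
elementary abelian groups acting regularly on disjoint sets.
\end{cor}

\begin{proof}
The groups $U$ and $Q$ move the same points, so that $U\leq Q\leq\widehat U$ and
$C_G(Q)=\widehat U\times G_0$. By Kn\"orr's Theorem \cite{Kn}, some block of
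$C_G(Q)$ has defect group $Q$. Hence $Q=\widehat U$.
\end{proof}

\begin{cor}\label{cor:feit}
Fix an odd prime $p$ and an integer $r$. Let $G$ vary over the symmetric and
alternating groups, their double covers, and the Weyl groups of types $B$ and
$D$. Then, up to equivalence in the sense of \cite{DM}, the simple $FG$-modules
have only finitely many vertex-source pairs $(Q,L)$ with $\rk(Q)\leq r$.
\end{cor}

\begin{proof}
For the symmetric groups and their double covers, Theorem \ref{thm:sym} gives
$|Q|\leq(p^r)!$. In type $B$, a vertex is the direct product of two vertices of
simple modules of symmetric groups; see \cite[Sect.~6]{DM}. The other groups
have index at most $2$ in one of these. So only finitely many groups $Q$ occur,
and for each of them there are only finitely many sources, by the main theorem
of \cite{DM}.
\end{proof}

\section{Unipotent Class Sums in Linear and Unitary Groups}\label{sec:gl}

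The centralizers of $p$-subgroups of classical groups are built largely from
linear and unitary groups. Here we prove the statement about these that takes
the place of Lemma \ref{lemma:trace}(b).

\begin{noth}\label{noth:series}
{\sl Lusztig series.}\;
Let $\bG$ be a connected reductive group in characteristic different from $p$,
with Frobenius map $\sigma$ and dual group $\bG^*$. Each semisimple $p'$-element
$s\in\bG^{*\sigma}$ determines a rational series of pairs $(\bT,\theta)$, where
$\bT$ is a $\sigma$-stable maximal torus and $\theta$ is a linear character of
$\bT^\sigma$. By \cite{BM}, it also determines a central idempotent $e_s$ of
$F\bG^\sigma$.

We call $e_s$, and the modules on which it acts as the identity,
\emph{quadratic} if $s^2\in Z^\circ(\bG^*)$. Equivalently, $\theta^2$ is trivial
on $(\bT\cap[\bG,\bG])^\sigma$. A module is quadratic if and only if its
restriction to $[\bG,\bG]^\sigma$ is.

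Let $U\leq\bG^\sigma$ be a $p$-subgroup. By \cite[Thm.~4.14]{BDR}, $\Br_U(e_s)$
is a sum of idempotents $e_t$ of $FC^\circ_{\bG}(U)^\sigma$, where each pair
$(\bT,\theta)$ belonging to $t$ extends to a pair $(\bT^+,\theta^+)$ belonging
to $s$. In particular, if $e_s$ is quadratic then so are these $e_t$.
\end{noth}

\begin{noth}\label{noth:ch}
{\sl Notation.}\;
Let $\eps=\pm1$, and let $q$ be a prime power with $p\mid q-\eps$. Let
$\Gamma:=\GL_m^\eps(q)$ and $\Sigma:=\SL_m^\eps(q)$, where $\eps=-1$ indicates
the unitary groups. For a partition $\rho$ of $m$, let $T_\rho$ be the
corresponding maximal torus, of order $\prod_i(q^{\rho_i}-\eps^{\rho_i})$, and
let $R_\rho(\theta)$ be its Deligne--Lusztig characters. These span the class
functions of $\Gamma$. Let
$$Y_\rho:=\frac1{|T_\rho|}\sum_\theta R_\rho(\theta)$$
be the Green function, extended by zero outside the unipotent elements.

Let $z_\rho$ be the centralizer order in $\Sym_m$, and let $\chi^\lambda$ be the
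irreducible characters of $\Sym_m$. The functions
$\chi_\lambda:=\sum_\rho z_\rho^{-1}\chi^\lambda(\rho)R_\rho(1)$ are, up to sign,
the unipotent characters of $\Gamma$; see \cite{LS}. They are integer-valued.
Moreover, $\chi_\lambda(1)$ is the fake degree of $\chi^\lambda$ evaluated at
$\eps q$, so that $\chi_\lambda(1)\equiv\chi^\lambda(1)$. As $p\mid q-\eps$, the
idempotent $e_1$ is that of the principal block, and the unipotent characters
form a basic set for this block; see \cite{FS,GH}.

Let $X_\lambda$ agree with $\chi_\lambda$ on the unipotent elements and vanish
elsewhere. To a class function $\alpha$ of $\Gamma$ we attach the symmetric
function
$$\ch(\alpha):=\sum_\lambda\langle\alpha,X_\lambda\rangle\,\mathsf s_\lambda
=\sum_\rho z_\rho^{-1}\langle\alpha,Y_\rho\rangle\,\mathsf p_\rho,$$
where $\mathsf s_\lambda$ and $\mathsf p_\rho$ are the Schur functions and the
power sums. It depends only on the values of $\alpha$ on unipotent elements. The
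orthogonality relations for Green functions give
\begin{equation}\label{equ:ch}
\ch(R_\rho(\theta))=\mathsf p_\rho/|T_\rho|.
\end{equation}
If $\Phi$ is a projective character then $\ch(\Phi)$ has coefficients in $\cO$,
by Lemma \ref{lemma:trace}(a). So it has an image in the ring $\Lambda_F$ of
symmetric functions over $F$. Recall that $\Lambda_F$ is a polynomial ring,
having $\mathsf p_1$ as one of its generators.
\end{noth}

\begin{lemma}\label{lemma:ch}
Let $\varphi$ run over the irreducible Brauer characters in the principal block
of $\Gamma$, with associated projective indecomposable characters
$\Phi_\varphi$.

{\rm (a)} The images of the $\ch(\Phi_\varphi)$ in $\Lambda_F$ are linearly
independent.

{\rm (b)} We have $|\Gamma|\ch(1_\Gamma)\equiv\mathsf p_1^m$.

{\rm (c)} If $m\geq2$ then no $\ch(\Phi_\varphi)$ is congruent to a scalar
multiple of $\mathsf p_1^m$.
\end{lemma}

\begin{proof}
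(a) The scalar product $\langle\Phi_\varphi,R_\rho(\theta)\rangle$ vanishes
unless $\theta$ has $p$-power order. In that case $R_\rho(\theta)$ and
$R_\rho(1)$ agree on the $p$-regular elements. Hence
$$\langle\Phi_\varphi,Y_\rho\rangle
=\langle\Phi_\varphi,R_\rho(1)\rangle/|T_\rho|_{p'}.$$
The square matrix $(\langle\Phi_\varphi,\chi_\lambda\rangle)$ has determinant
$\pm1$. So the matrix $(\langle\Phi_\varphi,X_\lambda\rangle)$, whose entries lie
in $\cO$, has determinant $\pm\prod_\rho|T_\rho|_{p'}^{-1}$, which is a unit.

(b) A Sylow $p$-subgroup of $\Gamma$ contains a conjugate of $O_p(T_{(1^m)})$,
whose centralizer is a torus. Hence all non-trivial unipotent classes have length
divisible by $p$. Thus
$|\Gamma|\ch(1_\Gamma)\equiv\sum_\lambda\chi^\lambda(1)\mathsf s_\lambda
=\mathsf p_1^m$.

(c) Let $a_\varphi:=\sum_g\varphi(g)$, summed over the $p$-regular elements. By
block orthogonality, $\sum_\varphi a_\varphi\Phi_\varphi$ takes the value
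$|\Gamma|$ on all $p$-regular elements. So (b) gives
$$\mathsf p_1^m\equiv\sum_\varphi a_\varphi\ch(\Phi_\varphi).$$
The sum of the $p$-regular elements acts by the same scalar on all simple modules
of the block. Taking traces gives $a_\varphi\equiv\varphi(1)a_1$, and in
particular $a_1\not\equiv0$.

Assume that (c) fails. Then, by (a), all non-trivial $\varphi$ have degree
divisible by $p$. Let $d$ be the multiplicity of the trivial Brauer character in
the Steinberg character $\mathrm{St}$. It follows that
$d\equiv\mathrm{St}(1)=q^{m(m-1)/2}$. Let $N$ be the unipotent radical of a Borel
subgroup of $\Gamma$, and let $e_N:=N^+/|N|$. The $N$-fixed points of the
Steinberg module form a line, so $d\leq1$. Therefore $d=1$ and
$q^{m(m-1)/2}\equiv1$. This excludes $\eps=-1$ with $m\in\{2,3\}$.

In all other cases there is a simple reflection, with representative $v$ say,
whose Hecke algebra parameter $q_v$ is congruent to $1$: we may take $q_v=q$ if
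$\eps=1$, and $q_v=q^2$ if $\eps=-1$ and $m\geq4$. The element $e_Nve_N$ acts on
the above line as $-q_v^{-1}\equiv-1$, and on the trivial module as $1$. Thus
$d=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:key}
Let $S$ be a quadratic simple $F\Sigma$-module, let $Z:=O_p(Z(\Sigma))$, and let
$\Pi$ be the projective cover of $S$ as an $F[\Sigma/Z]$-module. Suppose that
every unipotent class sum of $\Gamma$ acts on $\Pi$ as a scalar. Then $S$ is
thin, and $m\leq2$.
\end{prop}

\begin{proof}
Let $\Gamma^0\leq\Gamma$ consist of the elements whose determinant has order
prime to $p$, and let $\Pi^0$ be an indecomposable summand of the module induced
from $\Pi$ to $\Gamma^0/Z$. The unipotent class sums are central in $F\Gamma$ and
lie in $F\Sigma$, so they act as scalars on $\Pi^0$ as well.

Take the projective cover over $\Gamma^0$ of the head of $\Pi^0$, and induce it
to $\Gamma$. By Green's Theorem the result is indecomposable. Its head lies over
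$S$; let $\Phi$ be its character. Let $z\in Z(\cO\Gamma)$ be supported on
unipotent elements. The value of the projective character at $z$, divided by the
group order, is the same for $\Gamma^0/Z$, for $\Gamma^0$ and for $\Gamma$. Hence
Lemma \ref{lemma:trace}(a) gives
$$\frac{\Phi(z)}{|\Gamma|}\equiv\frac{\chi(z)}{\chi(1)}\cdot
\frac{\Phi(1)}{|\Gamma|},$$
for any irreducible character $\chi$ in the block of $\Phi$. Taking
$z=\sum_gX_\lambda(g^{-1})g$ for all $\lambda$, we get
\begin{equation}\label{equ:key}
\ch(\Phi)\equiv\frac{\Phi(1)}{|\Gamma|}\cdot\frac{|\Gamma|}{\chi(1)}\ch(\chi).
\end{equation}

Identify $\Gamma$ with its dual group. Then $\Phi$ belongs to some $e_t$ where
$t^2$ is a scalar matrix. The Levi subgroup $L:=C_\Gamma(t)$ is $\Gamma$, or
$\GL^\eps_{m_1}(q)\times\GL^\eps_{m_2}(q)$, or $\GL_{m/2}(q^2)$. Write
$L=\prod_jL_j$ accordingly, where $L_j$ has degree $m_j$. Lemma \ref{lemma:ch}
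applies to each $L_j$.

Let $\hat t$ be the linear character of $L$ dual to $t$. By the Morita
equivalence of \cite{BR}, we have
$\Phi=\pm R_L^\Gamma(\hat t\cdot\bigotimes_j\Phi_j)$, where $\Phi_j$ is a
projective indecomposable character in the principal block of $L_j$. We may also
take $\chi=\pm R_L^\Gamma(\hat t)$, so that $|\Gamma|/\chi(1)$ equals $|L|$ times
a power of $q$.

Let $\iota$ be the substitution $x_i\mapsto x_i^2$ on symmetric functions if
$L=\GL_{m/2}(q^2)$, and the identity otherwise. It induces an injective ring
endomorphism of $\Lambda_F$. By \eqref{equ:ch} and the transitivity of Lusztig
induction,
$$\ch\Bigl(R_L^\Gamma\bigl(\hat t\cdot\textstyle\bigotimes_j\alpha_j\bigr)\Bigr)
=\iota\Bigl(\prod_j\ch(\alpha_j)\Bigr)$$
for all class functions $\alpha_j$ of $L_j$. So \eqref{equ:key} and
Lemma \ref{lemma:ch}(b) yield
$$\prod_j\ch(\Phi_j)\equiv u\cdot\frac{\Phi(1)}{|\Gamma|}\cdot
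\prod_j\mathsf p_1^{m_j},$$
for a unit $u\in\cO$. The left-hand side is non-zero in $\Lambda_F$, by
Lemma \ref{lemma:ch}(a). Hence $\Phi(1)/|\Gamma|$ is a unit, and $S$ is thin by
\ref{noth:thin}. By unique factorization, each $\ch(\Phi_j)$ is congruent to a
multiple of $\mathsf p_1^{m_j}$. Thus Lemma \ref{lemma:ch}(c) gives $m_j=1$ for
all $j$, whence $m\leq2$.
\end{proof}

\section{Quadratic Blocks of Classical Groups}\label{sec:class}

\begin{noth}\label{noth:class}
{\sl Notation.}\;
(a) Let $q$ be a prime power not divisible by $p$. Let $\bG$ be a general linear
group, a symplectic group, or a special Clifford group $\mathrm{GSpin}$; in the
last case the dimension is assumed to be even if $q$ is. Let $\sigma$ be a
Frobenius map such that $H:=[\bG,\bG]^\sigma$ is a special linear, special
unitary, symplectic or spin group over $\mathbb F_q$. Let $V$ be the natural
module. It is a vector space over $\mathbb F:=\mathbb F_{q^2}$ in the unitary
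case, and over $\mathbb F:=\mathbb F_q$ otherwise.

Let $G/H$ be the Hall $p'$-subgroup of the cyclic group $\bG^\sigma/H$. Then $G$
contains all $p$-regular elements of $\bG^\sigma$, so that $FG$ contains the
idempotents $e_s$. The kernel of $G$ on $V$ is a central subgroup of order prime
to $pq$.

We speak of the \emph{special case} if $\bG^\sigma$ is a group $\GL^\eps(q)$ and
$p\mid q-\eps$. In all other cases $G$ maps onto $\GL(V)$, $\mathrm{GU}(V)$,
$\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$, where the last denotes the group of
rational points of the connected orthogonal group.

The full isometry group $I(V)$, with $I(V)=\GL(V)$ in the linear case, acts on
$G$ by automorphisms, and these include the inner ones. In the orthogonal case
the action is through the Clifford algebra. For $g\in G$ let
$\wt(g):=\dim[V,g]$.

Decompositions $V=V'\oplus V''$ are understood to be orthogonal if there is a
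form. We write $G(V')$ for the group of elements of $G$ that stabilize $V'$ and
act trivially on $V''$, and similarly view $I(V')$ as a subgroup of $I(V)$.

\medskip
(b) Let $U\leq G$ be a $p$-subgroup. Then
$$V=V_0\oplus V_1\oplus\cdots\oplus V_k,$$
where $V_0=C_V(U)$, and each other $V_i$ is an isotypic component or the sum of
two isotypic components paired by the form. Since $|U|$ is odd, no non-trivial
absolutely irreducible representation of $U$ is self-dual. So Schur's Lemma gives
$$C_{I(V)}(U)=I(V_0)\times\Gamma_1\times\cdots\times\Gamma_k,
\qquad\Gamma_i\cong\GL^{\eps_i}_{m_i}(q_i),$$
where $V_i$ is the sum of $m_i$ or $2m_i$ simple $\mathbb FU$-modules of equal
dimension. The centre of the group induced by $U$ on $V_i$ consists of scalar
matrices in $\Gamma_i$. In particular, $p\mid q_i-\eps_i$.

In the special case $I(C_V(U))$ is itself of this form. We then count $C_V(U)$,
if it is non-zero, among $V_1,\ldots,V_k$, and set $V_0:=0$.

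The group $C_G(U)$ is the preimage in $G$ of $C_{I(V)}(U)$. The subgroups
$\Sigma_i:=\SL^{\eps_i}_{m_i}(q_i)\leq\Gamma_i$ come from simply connected
algebraic groups, and so lift canonically to normal subgroups of $C_G(U)$. The
normal subgroup $G(V_0)\times\prod_i\Sigma_i$ has abelian quotient, and contains
all unipotent elements of $C_G(U)$.
\end{noth}

\begin{lemma}\label{lemma:witt}
Let $V=V'\oplus V''$. Then $I(V')$ fixes $G(V'')$ elementwise. If two elements of
$G(V')$ lie in the same $I(V)$-orbit, then they lie in the same $I(V')$-orbit.
\end{lemma}

\begin{proof}
In the linear case this follows from the Krull--Schmidt Theorem. In the other
cases we first show that, if $g\in G$ and $h\in I(V)$ fixes $[V,g]$ pointwise,
then $h$ fixes $g$.

We have $[V,h]\subseteq[V,g]^\perp=C_V(g)$. So $(h-1)(g-1)=0=(g-1)(h-1)$ on $V$,
and $h$ commutes with the image of $g$. It remains to consider the orthogonal
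case. Here $h(g)=\pm g$, since $h$ preserves the Clifford norm, so we may suppose
that $q$ is odd. The sign defines a character of the pointwise stabilizer of
$[V,g]$ in the algebraic orthogonal group. This stabilizer is generated by its
identity component and the reflections in anisotropic vectors $v$ fixed by $g$.
Such a reflection acts on the even Clifford algebra as conjugation by $v$, and
$v$ commutes with $g$. So the character is trivial.

This proves the first assertion. Now let $h(x)=y$, where $x,y\in G(V')$. Then $h$
maps $[V,x]\subseteq V'$ onto $[V,y]\subseteq V'$. By Witt's Theorem some
$h'\in I(V')$ agrees with $h$ on $[V,x]$, and by the above $h'(x)=y$.
\end{proof}

\begin{prop}\label{prop:quadratic}
Let $T$ be a quadratic simple $FH$-module whose vertices have rank at most $r$,
where $r\geq1$, and let $P$ be a defect group of its block. Then
$$\dim[V,P]\leq400\,p^{3r+2}.$$
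In particular, $\rk(P)$ is $r$-bounded.
\end{prop}

\begin{proof}
As $P$ acts faithfully on $[V,P]$, the second assertion follows from the first
and \ref{noth:basic}(a). Let $n:=\dim[V,P]$, which we may suppose to be positive.
Let $M$ be a simple $FG$-module lying over $T$. It has a vertex and a defect
group in common with $T$, and some quadratic idempotent $e_s$ of $F\bG^\sigma$
acts on it as the identity.

\medskip
(i) {\sl Choice of a local subgroup.}\;
For a power $N\geq p$ of $p$, let $o(N)$ be the multiplicative order of
$|\mathbb F|$ modulo $N$. Let $N$ be minimal with $o(N)^2\geq n$. Since $o(p)<p$
and $o(pN)\leq p\cdot o(N)$, we have
\begin{equation}\label{equ:o}
\sqrt n\leq o(N)\leq p\sqrt n.
\end{equation}
Let $U$ be maximal among the subgroups that are local for $M$, have exponent at
most $N$, and have $U/Z(U)$ elementary abelian. Then $\rk(U)\leq r$ and
$\dim[V,U]\leq n$. Let $W$ be a multiplicity module at $U$, let $C:=C_G(U)$, and
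use the notation of \ref{noth:class}(b).

For $g\in C$ and $i\geq1$, let $g_i$ be the component of $g$ in $\Gamma_i$. Set
$$K:=\{g\in C\mid\text{the $p$-part of $\det(g_i)$ has order at most $p$, for all
$i\geq1$}\},$$
where the determinant is that of $\GL^{\eps_i}_{m_i}(q_i)$. This subgroup
contains all elements of $C$ whose $p$-part has order at most $p$. It also
contains $K^1:=G(V_0)\times\prod_i\Sigma_i$.

We claim that $W$ is projective over $\overline K:=K/(K\cap U)$. Otherwise let
$E$ be as in Lemma \ref{lemma:mult}(b). The group $Z(U)$ is central in $UE$, with
elementary abelian quotient. So the maximality of $U$ shows that some $x\in E$
has order greater than $N$. Then $x^p\in Z(U)$, and for some $i\geq1$ the element
$x_i^p$ is a scalar matrix $\zeta$ of order $N$. Since $x\in K$, we have
$$\zeta^{m_i}=\det(x_i)^p=1,$$
whence $m_i\geq N>o(N)$. The simple $\mathbb FU$-submodules of $V_i$ have
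dimension at least $o(N)$. Thus $\dim[V,U]\geq m_i\,o(N)>n$, a contradiction.

Let $\Pi$ be an indecomposable summand of the $F\overline K$-module $W$, let $S$
be its head, and let $S_0\otimes S_1\otimes\cdots\otimes S_k$ be a simple summand
of $\res_{K^1}(S)$. Let $\Pi_0$ be the projective cover of $S_0$ over $G(V_0)$.
For $i\geq1$, let $\Pi_i$ be the projective cover of $S_i$ over
$\Sigma_i/O_p(Z(\Sigma_i))$.

\medskip
(ii) {\sl Separating the factors.}\;
Fix an index $i$, where $i\geq1$ in the special case. We define subgroups $A$ and
$B$ of $K$, and a subset $\mathcal S$ of $G$, as follows.
\begin{itemize}
\item If $i\geq1$, let $A:=\Sigma_i$, let $B$ be the product of the other direct
factors of $K^1$, and let $\mathcal S$ be the set of unipotent elements.
\item If $i=0$, let $A:=G(V_0)$, let $B:=K\cap G([V,U])$, so that $AB=K$, and let
$\mathcal S$ be the set of elements whose $p$-part has order at most $p$.
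\end{itemize}
In both cases $A$ and $B$ commute, and $\mathcal S\cap C\subseteq AB$. The
$F[AB]$-module $W$ has a simple quotient $S_i\otimes S'$. This is the head of
$\Pi_i\otimes S'$, a module on which $AB\cap U$ acts trivially. By projectivity,
$W$ maps onto $\Pi_i\otimes S'$.

We claim that $(\cK\cap A)^+$ acts as a scalar on $\Pi_i$, for every $I(V)$-orbit
$\cK\subseteq\mathcal S$. We use induction on the common weight $\wt(\cK)$ of its
elements. Write
$$\Br_U(\cK^+)=\sum_ba_b\,b,\qquad a_b:=\{a\in A\mid ab\in\cK\}^+,$$
where $b$ runs over a transversal for $B/(A\cap B)$ that contains $1$. Then
$a_1=(\cK\cap A)^+$. Let $b\neq1$ with $a_b\neq0$. Then $\wt(b)>0$. By
Lemma \ref{lemma:witt}, $a_b$ is a sum of elements $(\cK'\cap A)^+$, for orbits
$\cK'\subseteq\mathcal S$ of weight $\wt(\cK)-\wt(b)$. So $a_b$ acts as a scalar
on $\Pi_i$, by induction. Hence $\Br_U(\cK^+)$ acts on $\Pi_i\otimes S'$ as
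$a_1\otimes1+1\otimes\beta$, for some $\beta\in\End_F(S')$. This is a scalar, by
Lemma \ref{lemma:mult}(a), and the claim follows.

\medskip
(iii) {\sl The individual factors.}\;
Let $i\geq1$. The unipotent classes of $\Gamma_i$ are determined by their Jordan
types. These can be read off from the action on $V_i$, where each Jordan block is
repeated $\dim(V_i)/m_i$ times. So each such class is of the form
$\cK\cap\Sigma_i$. Moreover, $\Br_U(e_s)$ acts as the identity on $W$, so that
$S_i$ is quadratic by \ref{noth:series}. Now (ii) and Proposition \ref{prop:key}
show that
$$S_i\text{ is thin and }m_i\leq2,\quad\text{for all }i\geq1.$$

Suppose that we are not in the special case. By Lemma \ref{lemma:witt}, the
non-empty sets $\cK\cap G(V_0)$ are the $I(V_0)$-orbits on $G(V_0)$. A subgroup of
index at most $2$ in $I(V_0)$ acts on $G(V_0)$ by inner automorphisms. Hence (ii)
and Lemma \ref{lemma:trace}(b) show that $S_0$ lies in a block of defect zero.

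The group $C$ is the central product of $G(V_0)$ and $C\cap G([V,U])$ over a
$p'$-group. So $W$ has a non-zero component in a block of $C$ whose defect groups
lie in $G([V,U])$. By \ref{noth:basic}(d), after replacing $P$ by a conjugate, we
have $[V,Z(P)]\subseteq[V,U]$. Applying \ref{noth:class}(b) to $P$, we find an
element $x\in Z(C_G(P))$ of order $p$ with $[V,x]=[V,P]$. It lies in
$O_p(N_G(P))=P$, hence in $Z(P)$. Therefore
\begin{equation}\label{equ:n}
n\leq n_1+\cdots+n_k,\quad\text{where }n_i:=\dim V_i.
\end{equation}
In the special case \eqref{equ:n} is trivial, and $G(V_0)=1$. So in all cases
$S_0,\ldots,S_k$ are thin. By \ref{noth:thin}, $S$ is thin as an
$F\overline K$-module.

\medskip
(iv) {\sl The number of factors.}\;
Let $\Omega_i$ be the subgroup of order $p$ in $Z(\Gamma_i)$, and let
$\Omega:=\prod_i\Omega_i$. We identify $\Omega$ with a subgroup of $\bG^\sigma$,
choosing the lift in $G$ in the orthogonal case. Then $\Omega\cap G$ is central
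in $K$ and has index at most $p$ in $\Omega$. The weight of an element of
$\Omega$ is the sum of those $n_i$ for which its $i$-th component is non-trivial.

Call an index $i$ \emph{bad} if there is some $u\in\Omega\cap U$ with $u_i\neq1$
and $\wt(u)\leq4n_i$. Each $u$ accounts for at most four indices, so there are at
most $4p^r$ bad indices.

Assume that some $1\neq g\in\Omega\cap G$ is supported on at most two indices,
which are not bad and have the same dimension $n_i$. Then $g\notin U$. Let $\cK$
be the set of elements of $G$ of order $p$ and weight $\wt(g)$. We first show that
$\cK\cap g(K\cap U)=\{g\}$. If $gu\in\cK$ with $u\in K\cap U$, then $u\in Z(U)$
and $u^p=1$, so that $u\in\Omega$. Also $\wt(u)\leq2\wt(g)\leq4n_i$. Hence the
supports of $u$ and $g$ are disjoint, and $\wt(gu)=\wt(g)$ forces $u=1$.

By Lemma \ref{lemma:mult}(a), the element $(\cK\cap C)^+=(\cK\cap K)^+$ acts on
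$\Pi$ as the residue of some $\gamma\in\cO$. So the image $z$ of
$((\cK\cap K)^+-\gamma)g^{-1}$ in $Z(\cO\overline K)$ annihilates $\Pi$. The
character $\Phi$ of $\Pi$ vanishes on the non-trivial $p$-elements of
$\overline K$, whence $\Phi(z)=\Phi(1)$. Now Lemma \ref{lemma:trace}(a) gives
$\Phi(1)/|\overline K|\equiv0$, contradicting the thinness of $S$.

So there is no such $g$. Consequently, the indices $i$ that are not bad satisfy
$\Omega_i\not\leq G$, and their dimensions $n_i$ are pairwise distinct. If
$\Omega_i\not\leq G$ then we are in the special case, $\Omega_i$ acts on $V_i$ by
scalars in $\mathbb F$, and $p\nmid n_i$. In this case the simple
$\mathbb FU$-modules have $p$-power dimension, so that $m_i\leq2$ implies
$n_i\in\{1,2,4\}$. We conclude that
$$k\leq4p^r+3\leq5p^r.$$

\medskip
(v) {\sl Conclusion.}\;
We have $|U:Z(U)|\leq p^r$, so the absolutely irreducible representations of $U$
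have degree at most $p^{r/2}$. They are realizable over an extension of
$\mathbb F$ of degree $o(N)$. Hence $n_i\leq2m_i\,p^{r/2}o(N)$. Together with
\eqref{equ:o} and \eqref{equ:n} this gives
$$n\leq5p^r\cdot4p^{r/2}\cdot p\sqrt n,$$
that is, $n\leq400\,p^{3r+2}$.
\end{proof}

\section{Arbitrary Blocks of Classical Groups}\label{sec:jordan}

It remains to pass from quadratic blocks to all blocks. For this we need to know
that the Jordan decomposition of blocks is compatible with vertices.

\begin{noth}\label{noth:jordan}
{\sl Jordan decomposition.}\;
Let $\bG$, $\sigma$ and $s$ be as in \ref{noth:series}. Let $\bL$ be a
$\sigma$-stable Levi subgroup of $\bG$ with dual $\bL^*$, and write
$G:=\bG^\sigma$ and $L:=\bL^\sigma$. We consider two situations:
\begin{itemize}
\item[(A)] $\bG$ is a special linear group and $\bL^*=C^\circ_{\bG^*}(s)$;
\item[(B)] $C_{\bG^*}(s)\leq\bL^*$.
\end{itemize}
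In Case (A) let $N\leq N_G(\bL)$ be the overgroup of $L$ such that $N/L$
corresponds by duality to $(C_{\bG^*}(s)/\bL^*)^\sigma$; this quotient is a
cyclic $p'$-group. In Case (B) let $N:=L$.

Let $\mathcal C$ be the cohomology complex of a Deligne--Lusztig variety for
$\bL$, with coefficients in $F$ and cut by the idempotent $e_s$ of $FL$. It is a
bounded complex of $p$-permutation $F[G\times L]$-modules. We use the following
results.

(1) The complex $\mathcal C$ has only one non-zero cohomology module $X$. The
$(FG,FL)$-bimodule $X$ extends to a bimodule inducing a Morita equivalence
between $FGe_s$ and $FNe_s$. Corresponding blocks have isomorphic defect groups.
See \cite{BR} and \cite[Thm.~7.7]{BDR}.

(2) The terms of $\mathcal C$ can be chosen to be projective relative to the
diagonal subgroup $\Delta L$. For a $p$-subgroup $R\leq L$, the Brauer
construction $\mathcal C(\Delta R)$ is homotopy equivalent to the
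Deligne--Lusztig complex for $C_{\bL}(R)\leq C_{\bG}(R)$, cut by $\Br_R(e_s)$; see
\cite[Sect.~3]{BDR}. The series occurring in $\Br_R(e_s)$ again have their
connected centralizers inside the dual Levi subgroup, by
\cite[Prop.~4.11, Thm.~4.14]{BDR}. So $\mathcal C(\Delta R)$ has cohomology in
the middle degree only, by \cite[Sect.~11]{BR}.
\end{noth}

The next argument is a standard one from Rickard's theory of endo-split
resolutions \cite{Ric}.

\begin{lemma}\label{lemma:jordan}
Let $M$ be a simple $FGe_s$-module with vertex $Q$ in a block with defect group
$P$. Then there is a simple $FLe_s$-module whose vertices are isomorphic to a
subgroup of $Q$, and whose block has defect groups isomorphic to $P$.
\end{lemma}

\begin{proof}
By (2), the Brauer construction of $\mathcal C\otimes_F\mathcal C^*$ at any
$p$-subgroup of $G\times L$ has cohomology in degree zero only. A homomorphism of
$p$-permutation modules is split injective, or split surjective, if all its
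Brauer constructions are injective, or surjective, respectively; see
\cite[Sect.~6]{Bouc}. So we can split off contractible summands from both ends of
this complex, until only its cohomology $X\otimes_FX^*$ remains. Thus
$X\otimes_FX^*$ is relatively $\Delta L$-projective. So is $X$, being a direct
summand of $X\otimes_FX^*\otimes_FX$.

It follows that $X^*\otimes_{FG}M$ is a direct summand of
$X'\otimes_F\res_L(M)$, for some $FL$-module $X'$. Hence the vertices of its
indecomposable summands are $G$-conjugate to subgroups of $Q$. By (1), the module
$X^*\otimes_{FG}M$ is the restriction of a simple $FN$-module, whose block has
defect groups isomorphic to $P$. As $p\nmid|N:L|$, any simple summand of it is as
required.
\end{proof}

\begin{prop}\label{prop:classical}
Let $H$ be as in \ref{noth:class}, and let $T$ be a simple $FH$-module whose
vertices have rank at most $r$, in a block with defect group $P$. Then $\rk(P)$ is
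$r$-bounded.
\end{prop}

\begin{proof}
(i) Let first $H$ be a special linear or unitary group, and let $T$ belong to
$e_s$. Lemma \ref{lemma:jordan}, in Case (A), yields a simple $FLe_s$-module $T'$
whose vertices have rank at most $r$, and whose block has defect groups
isomorphic to $P$. The group $L$ is the intersection of $H$ with a direct product
$\prod_j\GL^{\eps_j}_{m_j}(q_j)$. It has the normal subgroup
$$L_0:=[\bL,\bL]^\sigma=\prod_j\SL^{\eps_j}_{m_j}(q_j).$$

Since $O_p(Z(L))$ lies in the vertices of $T'$, there are at most $r+1$ indices
$j$ with $p\mid q_j-\eps_j$. So the Sylow $p$-subgroup of $L/L_0$ has rank at
most $r+1$.

Let $\bigotimes_jT_j$ be a simple summand of $\res_{L_0}(T')$. By
\ref{noth:basic}(b) and (c), each $T_j$ has vertices of rank at most $r$, and at
most $r$ of these modules are non-projective. The others lie in blocks of defect
zero. As $s$ is central in $\bL^*$, each $T_j$ belongs to $e_1$, and so is
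quadratic. Proposition \ref{prop:quadratic} and \ref{noth:basic}(b) now show that
$\rk(P)$ is $r$-bounded.

\medskip
(ii) Now let $H$ be a symplectic or spin group, and let $\bG$ be as in
\ref{noth:class}. Then $\bG^\sigma$ is the direct product of a cyclic $p$-group
and a group containing $H$ with index prime to $p$. So, at the cost of replacing
$r$ by $r+1$, we may replace $T$ by a simple $F\bG^\sigma$-module, belonging to
$e_s$ say.

The dual group $\bG^*$ is a special orthogonal group of odd dimension, or a
connected group of symplectic or orthogonal similitudes. Let $\mu$ be the
multiplier of $s$. Let $\bL^*$ be the simultaneous stabilizer of those
eigenspaces of $s$ on the natural module whose eigenvalue $\alpha$ satisfies
$\alpha^2\neq\mu$. These eigenspaces are totally singular and occur in dual
pairs. So $\bL^*$ is a $\sigma$-stable Levi subgroup containing $C_{\bG^*}(s)$.
On the orthogonal complement of their sum, $s^2$ is a scalar.

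Apply Lemma \ref{lemma:jordan} in Case (B), to obtain a simple $FL$-module $T'$.
The group $L_0:=[\bL,\bL]^\sigma$ is a direct product of groups
$\SL^{\eps_j}_{m_j}(q_j)$ and at most one symplectic or spin group. The
restriction of $T'$ to the latter factor is quadratic.

As in (i), the indices $j$ with $p\mid q_j-\eps_j$ contribute independent
elements of order $p$ to $Z(L)$, so there are at most $r$ of them. Allowing for
the centre of $\bG$ and a possible two-dimensional orthogonal factor, the Sylow
$p$-subgroup of $L/L_0$ has rank at most $r+2$.

Again, at most $r$ tensor factors of a simple summand of $\res_{L_0}(T')$ are
non-projective, and their vertices have rank at most $r$. The defect groups of
their blocks have $r$-bounded rank: for the linear and unitary factors this
follows from (i), and for the remaining factor from
Proposition \ref{prop:quadratic}. By \ref{noth:basic}(b), $\rk(P)$ is
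$r$-bounded.
\end{proof}

This completes the proof of Theorem \ref{thm:qs}, and hence that of
Theorem \ref{thm:main}.

\end{document}
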